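# A Smoothing Approach to the Extreme-Value Limit for Large U-Statistic Based Correlation Matrices

Claude

*Autonomous unpublished manuscript*

Zhou, Han, Zhang and Liu proved that the largest Jackknife-studentized squared difference between two large U-statistic based matrices has an extreme value limit under the null hypothesis. We give a short, self-contained proof of their theorem. The indicator of a cube is placed between two smooth functions with dimension-free derivative bounds, and the gap between them is controlled by a one-dimensional Gaussian integral. A Taylor expansion then compares the linearized statistic directly with independent normal variables. One elementary moment inequality handles both the linearization and the Jackknife. The proof needs no moderate deviation theorem, coupling theorem, inclusion–exclusion or high dimensional central limit theorem. It also relaxes the growth condition on the matrix size $q$ from $\log q=O(n^{1/3-\epsilon})$ to $\log q=o(n^{1/3})$.

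## 1. Introduction

Let $\boldsymbol X_1,\dots,\boldsymbol X_{n_1}$ and $\boldsymbol Y_1,\dots,\boldsymbol Y_{n_2}$ be two independent i.i.d. samples in $\mathbb R^d$, and put $n:=\max\{n_1,n_2\}$. Each population has a symmetric $q\times q$ matrix $\mathbf U_a$, $a=1,2$, whose entries are means of bounded U-statistics. Kendall's tau matrix is the leading example. To test

$$\mathbf H_0:\mathbf U_1=\mathbf U_2\qquad\text{against}\qquad \mathbf H_1:\mathbf U_1\ne\mathbf U_2,\tag{1.1}$$

Zhou et al. (2019) take the maximum $M_n$ of the squared entrywise differences, each divided by a Jackknife variance estimate. Their main result (their Theorem 2.2) gives the null limit of $M_n$ when $\log q=O(n^{1/3-\epsilon})$.

Two routes to this result are available. The original one follows the scheme of Cai et al. (2013). It expands the exceedance probability by Bonferroni inequalities of every order, makes each term Gaussian by the theorem of Zaitsev (1987), and evaluates the resulting multivariate tails. It discards exceptional entries by the self-normalized moderate deviations of Jing et al. (2003). It bounds the nonlinear part by an inequality of Arcones and Giné (1993), and it treats the Jackknife by a separate expansion.

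The second route is to linearize and quote a central limit theorem over rectangles. The bounds of Chernozhukov et al. (2013), Chen (2018) and Koike (2021) do not reach the required range of $q$ for weakly correlated entries. The bound of Aronow and Lopatto (2026) needs an eigenvalue condition that is not assumed here. The theorems of Chernozhukov et al. (2026) and He and Cheng (2026) do suffice. However, they contain the whole difficulty: they give nearly sharp and sharp rates over all rectangles, using a specially calibrated interpolation path and delicate boundary estimates.

This paper makes two contributions. First, we prove the theorem without any of these results. The main point is Lemma A.2, a two-sided smoothing of the cube that is accurate exactly at the level where the extreme value limit lives. Second, the same proof gives a somewhat stronger theorem. It allows $\log q=o(n^{1/3})$, covariances of order $o(1/\log q)$, and an arbitrary exceptional set of $o(q^2)$ entries.

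### 1.1. More Related Works

Several of our ingredients are known. Smoothing a maximum by an exponential sum in an invariance argument appears in Chatterjee (2005) and Chernozhukov et al. (2013). Our lower function $F_-$ is a close relative of the logistic smoothing in Chernozhukov et al. (2026). Lemma A.3 is the basic Slepian–Stein interpolation; see Röllin (2013) and Chernozhukov et al. (2013, 2015). Lemma B.1 is an Efron–Stein type moment bound (cf. Boucheron et al., 2005), obtained from the martingale inequality of Rio (2009). The linear approximation is that of Hoeffding (1948), and the logarithmic covariance condition goes back to Berman (1964). We reprove each lemma that we use.

The step that is new, to our knowledge, is to pair the exponential sum with a ratio of two exponential sums (the classical contraharmonic mean), and to bound the gap by a truncated first moment under the Gaussian law.

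In a different direction, Wu et al. (2026) obtain relative tail approximations for maxima of studentized U-statistics with unbounded kernels. They work under other correlation conditions and rely on self-normalized moderate deviations.

### 1.2. Notation

For a vector or matrix, $\|\cdot\|_{\max}$ is the largest absolute entry and $\langle\cdot,\cdot\rangle$ is the entrywise inner product. For a random variable, $\|V\|_r:=(\mathbb E|V|^r)^{1/r}$. For a smooth function $f$ on $\mathbb R^p$, we set

$$|D^sf|:=\sum_{k_1,\dots,k_s}|\partial_{k_1}\cdots\partial_{k_s}f|.$$

The standard normal density is $\varphi$. The letter $C$ denotes constants that depend only on the constants in the assumptions. The distributions, the kernels and $d$ may all change with $n$.

### 1.3. Paper Organization

Section 2 states the theorem and its stronger form. Section 3 records two applications, and Section 4 discusses the method. Appendix A proves the main theorem from three lemmas, which are proved in Appendix B.

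## 2. A General Limit Theorem for U-Statistic Based Matrices

Fix $m\ge1$ and $B>0$. For $1\le i,j\le q$, let $\Phi_{ij}=\Phi_{ji}:(\mathbb R^d)^m\to[-B,B]$ be a measurable kernel that is symmetric in its $m$ arguments. We abbreviate an index pair $(i,j)$ to a single letter $k$.

### 2.1. The Test Statistic

Let $\widehat u_{a,k}$ be the average of $\Phi_k$ over all $m$-subsets of sample $a$. Put $u_{a,k}:=\mathbb E\widehat u_{a,k}$ and $\mathbf U_a:=(u_{a,ij})$. Let $\widehat g_{a\ell,k}$ be the average of $\Phi_k$ over those $m$-subsets that contain the $\ell$-th observation. The Jackknife variance estimator and the test statistic are

$$\widehat\sigma^2_{a,k}:=\frac{m^2(n_a-1)}{n_a(n_a-m)^2}\sum_{\ell=1}^{n_a}(\widehat g_{a\ell,k}-\widehat u_{a,k})^2,\qquad
M_k:=\frac{(\widehat u_{1,k}-\widehat u_{2,k})^2}{\widehat\sigma^2_{1,k}+\widehat\sigma^2_{2,k}},\qquad M_n:=\max_{1\le i,j\le q}M_{ij}.\tag{2.1}$$

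The proof shows that all denominators are positive with probability tending to one, so any convention may be used when one vanishes.

### 2.2. Theoretical Properties

Define the random variables

$$g_{1,k}:=\mathbb E[\Phi_k(\boldsymbol X_1,\dots,\boldsymbol X_m)\mid \boldsymbol X_1],\qquad g_{2,k}:=\mathbb E[\Phi_k(\boldsymbol Y_1,\dots,\boldsymbol Y_m)\mid \boldsymbol Y_1].$$

We also regard them as functions of one observation. Put $h_{a,k}:=g_{a,k}-u_{a,k}$ and $\zeta_{a,k}:=\operatorname{Var}(g_{a,k})$. For a fixed $\alpha_0>0$, let

$$S_0:=\Big\{(i,j):\max_{a=1,2}|u_{a,ij}|\ge(\log q)^{-1-\alpha_0}\Big\},\qquad \operatorname{supp}_j:=\{i:(i,j)\in S_0\}.$$

The assumptions of Zhou et al. (2019) are as follows.

> **(A1)** There is a set $\Gamma\subset\{1,\dots,q\}$ with $|\Gamma|=o(q)$ such that $\max_{j\notin\Gamma}|\operatorname{supp}_j|=o(q^\gamma)$ for every $\gamma>0$.
>
> **(A2)** $n_1\asymp n_2$, $\log q=O(n^{1/3-\epsilon})$ for some $\epsilon\in(0,1/3)$, and all $\zeta_{a,k}\ge c_0$ for a constant $c_0>0$.
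>
> **(A3)** $\mathbb E[g_{a,k}\,g_{a,k'}]=O((\log q)^{-1-\alpha_0})$, uniformly over $a=1,2$ and distinct $k,k'\notin S_0$.

In (A3), the pairs $(i,j)$ and $(j,i)$ count as the same pair. This is the weaker reading of the assumption, and the other reading is incompatible with (A1) and (A2).

**Theorem 2.1** (Zhou et al., 2019, Theorem 2.2). Suppose that $\mathbf H_0$ and **(A1)**–**(A3)** hold. Then for every $x\in\mathbb R$, as $n,q\to\infty$,

$$\mathbb P\big(M_n-4\log q+\log\log q\le x\big)\to\exp\Big(-\frac{1}{\sqrt{8\pi}}e^{-x/2}\Big).\tag{2.2}$$

The convergence is uniform over all null distributions that satisfy the assumptions with the same constants and the same $o(\cdot)$ sequences.

The matrix structure plays no part in the proof, so we establish the following more general statement.

**Theorem 2.2.** Let $J$ be a set of $p$ index pairs, with $u_{1,k}=u_{2,k}$ for all $k\in J$. Suppose that, as $n,p\to\infty$:

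> **(B1)** $n_1\asymp n_2$, $\log p=o(n^{1/3})$, and $\zeta_{a,k}\ge c_0>0$ for $a=1,2$ and $k\in J$.
>
> **(B2)** For some $J_0\subset J$ with $|J_0|=o(p)$,
> $$\rho:=\max_{a=1,2}\ \max_{k\ne k'\in J\setminus J_0}|\operatorname{Cov}(g_{a,k},g_{a,k'})|=o(1/\log p).$$

Then for every $x\in\mathbb R$,

$$\mathbb P\Big(\max_{k\in J}M_k-2\log p+\log\log p\le x\Big)\to\exp\Big(-\frac1{\sqrt\pi}e^{-x/2}\Big).\tag{2.3}$$

The proof is in Appendix A and has three steps.

**Step (i) (Sketch).** A moment bound replaces each $M_k$ by $T_k^2$, where $T$ is a sum of independent bounded vectors.

**Step (ii) (Sketch).** Smoothing and interpolation compare $\mathbb P(\|T\|_{\max}\le t)$ with the same probability for any standardized Gaussian vector of nearly the same covariance.

**Step (iii) (Sketch).** Outside $J_0$ we take the Gaussian coordinates to be independent. On $J_0$ a Gaussian union bound suffices.

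***Proof of Theorem 2.1 from Theorem 2.2.*** Take $J=\{(i,j):i\le j\}$ and $J_0=J\cap S_0$, so that $p=q(q+1)/2$ and $M_n=\max_{k\in J}M_k$. Then (A2) gives (B1). By (A1) with $\gamma=1$,

$$|J_0|\le q|\Gamma|+q\max_{j\notin\Gamma}|\operatorname{supp}_j|=o(p).$$

For distinct $k,k'\in J\setminus J_0$, (A3) and the definition of $S_0$ give

$$\operatorname{Cov}(g_{a,k},g_{a,k'})=\mathbb E[g_{a,k}g_{a,k'}]-u_{a,k}u_{a,k'}=O((\log q)^{-1-\alpha_0}).$$

Hence (B2) holds. Since

$$2\log p-\log\log p=4\log q-\log\log q-\log8+o(1)$$

and the limit in (2.3) is continuous, (2.2) follows from (2.3) at $x+\log 8$.

This argument applies to every sequence of admissible distributions. Uniformity follows by choosing, at each $n$, one whose error in (2.2) is at least half the supremum. □

## 3. Applications to Kendall's tau Matrices and to Single Rows

For Kendall's tau, $q=d$ and the diagonal is left out of both the statistic and the assumptions. Take $J=\{(i,j):i<j\}$. Again $p\sim q^2/2$, so the preceding deduction gives (2.2) for the off-diagonal maximum. This is (3.10) of Zhou et al. (2019).

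For a row $i\notin\Gamma$, take $J=\{(i,j):1\le j\le q\}$ and $J_0=J\cap S_0$. Then (2.3) holds with $p=q$, which is their Theorem 2.6 for that row. Some restriction on $i$ is needed, because (A1)–(A3) allow all the kernels in a row $i\in\Gamma$ to coincide.

## 4. Summary and Discussion

A maximum near the level $t\approx\sqrt{2\log p}$ fluctuates on the scale $1/t$. The usual soft maximum with parameter $\beta$ has worst-case error $\beta^{-1}\log p$, so resolving this scale appears to require $\beta\gg t^3$.

Once the indicator of the cube is bounded by smooth functions from both sides, the smoothing error has to be estimated only under the Gaussian law. There it is $O(t/\beta)$, because few coordinates come close to $t$. Thus $\beta$ can be a large constant multiple of $t$. The plain third-order Taylor error $\beta^3/\sqrt n$ then tends to zero when $\log p=o(n^{1/3})$.

The argument is specific to levels at which the expected number of Gaussian exceedances is bounded. It does not give the sharp rates, or the uniformity over rectangles, of Chernozhukov et al. (2026) and He and Cheng (2026). Theorem 2.1 needs neither.

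## Appendix A: Proof of the Main Theorem

We prove Theorem 2.2.

**Step (i).** We first remove the nonlinear part and the studentization. Put

$$R_{1,k}:=\widehat u_{1,k}-u_{1,k}-\frac m{n_1}\sum_{\ell=1}^{n_1}h_{1,k}(\boldsymbol X_\ell),$$

and define $R_{2,k}$ in the same way from the second sample.

**Lemma A.1.** If $n_a>m$ and $r\ge2$ is an even integer, then

$$\|R_{a,k}\|_r\le Cr/n_a,\qquad \|n_a\widehat\sigma^2_{a,k}-m^2\zeta_{a,k}\|_r\le C\sqrt{r/n_a},$$

where $C$ depends only on $m$ and $B$.

The proof is in Appendix B.1. Let $v_k:=m^2(\zeta_{1,k}/n_1+\zeta_{2,k}/n_2)\ge c_0/n$, and define $T=(T_k)_{k\in J}$ by

$$T_k:=\frac{m}{\sqrt{v_k}}\Big(\frac1{n_1}\sum_{\ell=1}^{n_1}h_{1,k}(\boldsymbol X_\ell)-\frac1{n_2}\sum_{\ell=1}^{n_2}h_{2,k}(\boldsymbol Y_\ell)\Big).\tag{A.1}$$

Because $u_{1,k}=u_{2,k}$, we can write

$$M_k=\frac{(T_k+\delta_k)^2}{1+\eta_k},\qquad \delta_k:=\frac{R_{1,k}-R_{2,k}}{\sqrt{v_k}},\qquad \eta_k:=\frac{\widehat\sigma^2_{1,k}+\widehat\sigma^2_{2,k}}{v_k}-1.$$

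Any $p$ random variables satisfy $\|\max_k|V_k|\|_r\le p^{1/r}\max_k\|V_k\|_r$. With $r=2\lceil\log p\rceil$, Lemma A.1 therefore gives

$$\max_k|\delta_k|=O_{\mathbb P}\Big(\frac{\log p}{\sqrt n}\Big),\qquad\max_k|\eta_k|=O_{\mathbb P}\Big(\sqrt{\frac{\log p}{n}}\Big).$$

It now suffices to prove that, for every fixed $x$,

$$\mathbb P(\|T\|_{\max}\le t)\to e^{-\lambda},\qquad t:=(2\log p-\log\log p+x)^{1/2},\quad\lambda:=\pi^{-1/2}e^{-x/2}.\tag{A.2}$$

Indeed, (A.2) implies $\|T\|_{\max}=O_{\mathbb P}(\sqrt{\log p})$. Hence

$$\max_k|M_k-T_k^2|=\max_k\frac{|2T_k\delta_k+\delta_k^2-\eta_kT_k^2|}{1+\eta_k}=O_{\mathbb P}\Big(\frac{(\log p)^{3/2}}{\sqrt n}\Big)=o_{\mathbb P}(1),$$

and (2.3) follows by Slutsky's lemma.

**Step (ii).** We next compare a sum with a Gaussian vector. The following two lemmas hold in every dimension $p\ge1$.

**Lemma A.2.** Let $t>0$ and $\beta\ge2t$. There are smooth functions $F_-,F_+:\mathbb R^p\to[0,1]$ such that:

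(a) $F_-(z)\le\mathbb 1\{\|z\|_{\max}\le t\}\le F_+(z)$ for all $z$;

(b) $|D^sF_\pm|\le C\beta^s$ for $s=1,2,3$, where $C$ is an absolute constant;

(c) $\mathbb E[F_+(Z)-F_-(Z)]\le64\,p\,\varphi(t)/\beta$ whenever every coordinate of $Z$ is standard normal.

**Lemma A.3.** Let $T=\sum_{\ell=1}^N\xi_\ell$, where the $\xi_\ell$ are independent centered vectors in $\mathbb R^p$ with $\|\xi_\ell\|_{\max}\le b$. Let $Z$ be a centered Gaussian vector, and put $\Delta:=\|\operatorname{Cov}T-\operatorname{Cov}Z\|_{\max}$. If $F$ is smooth and bounded, with $|D^sF|\le L_s<\infty$ for $s=1,2,3$, then

$$|\mathbb EF(T)-\mathbb EF(Z)|\le\tfrac12\big(L_2\Delta+L_3Nb^3\big).$$

The proofs are in Appendices B.2 and B.3.

Suppose that $Z$ in Lemma A.3 has unit variances. By (a), $\mathbb P(\|T\|_{\max}\le t)$ lies between $\mathbb EF_-(T)$ and $\mathbb EF_+(T)$, and the same holds for $Z$. Apply Lemma A.3 to $F_-$ and $F_+$, and use (b) and (c). For all $\beta\ge2t$, this gives

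$$\big|\mathbb P(\|T\|_{\max}\le t)-\mathbb P(\|Z\|_{\max}\le t)\big|\le C\big(\beta^2\Delta+\beta^3Nb^3\big)+\frac{64\,p\,\varphi(t)}{\beta}.\tag{A.3}$$

**Step (iii).** We now prove (A.2). The vector (A.1) is a sum of $N=n_1+n_2\le 2n$ independent centered vectors, with $b\le C/\sqrt n$. Its coordinates have variance one, and

$$|\operatorname{Cov}(T_k,T_{k'})|\le\rho/c_0\qquad\text{for distinct }k,k'\in J\setminus J_0.$$

The choice of $t$ gives $2p\varphi(t)/t\to\lambda$. By Mills' ratio, $\tau:=\mathbb P(|N(0,1)|>t)$ satisfies $p\tau\to\lambda$.

Apply (A.3) to two subvectors of $T$:

- on $J\setminus J_0$, let $Z$ have independent standard normal coordinates, so that $\Delta\le\rho/c_0$;
- on $J_0$, if it is nonempty, let $Z$ have the covariance of $(T_k)_{k\in J_0}$, so that $\Delta=0$.

Take $\beta=Kt$ with $K\ge2$ fixed. In both cases the error in (A.3) is at most

$$C\Big(K^2t^2\rho+\frac{K^3t^3}{\sqrt n}\Big)+\frac{64\,p\,\varphi(t)}{Kt},$$

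which tends to $32\lambda/K$ by (B1) and (B2). Since $K$ is arbitrary, both errors tend to zero. Therefore

$$\mathbb P\Big(\max_{k\in J\setminus J_0}|T_k|\le t\Big)=(1-\tau)^{p-|J_0|}+o(1)\to e^{-\lambda},$$

$$\mathbb P\Big(\max_{k\in J_0}|T_k|>t\Big)\le|J_0|\,\tau+o(1)\to0.$$

Together these give (A.2), and Theorem 2.2 follows. □

## Appendix B: Proofs of the Lemmas in Appendix A

### B.1. Proof of Lemma A.1

Both bounds come from the following inequality.

**Lemma B.1.** Let $f$ be a bounded function of independent $\boldsymbol X_1,\dots,\boldsymbol X_n$, and let $r\ge2$ be even. Suppose that for each $\ell$ there is a bounded function $f_\ell$, not involving $\boldsymbol X_\ell$, with $\|f-f_\ell\|_r\le\kappa$. Then $\|f-\mathbb Ef\|_r\le2\kappa\sqrt{rn}$.

***Proof.*** We first show that bounded random variables $A,Q$ with $\mathbb E[Q\mid A]=0$ satisfy

$$\|A+Q\|_r^2\le\|A\|_r^2+(r-1)\|Q\|_r^2.\tag{B.1}$$

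We may assume $\|A\|_r>0$. By the conditional Jensen inequality, $\psi(y):=\|A+yQ\|_r^2\ge\psi(0)>0$ for all real $y$. Hence $\psi$ is smooth and $\psi'(0)=0$. Differentiate twice, drop the term with the nonpositive factor $2/r-1$, and apply Hölder's inequality:

$$\psi''(y)\le2(r-1)\|A+yQ\|_r^{2-r}\,\mathbb E[(A+yQ)^{r-2}Q^2]\le2(r-1)\|Q\|_r^2.$$

Integrating twice gives (B.1).

Now write $f-\mathbb Ef=\sum_\ell Q_\ell$, where

$$Q_\ell:=\mathbb E[f\mid \boldsymbol X_1,\dots,\boldsymbol X_\ell]-\mathbb E[f\mid \boldsymbol X_1,\dots,\boldsymbol X_{\ell-1}].$$

By independence, $Q_\ell$ is unchanged when $f$ is replaced by $f-f_\ell$. So $\|Q_\ell\|_r\le2\kappa$. Applying (B.1) to the successive partial sums gives $\|f-\mathbb Ef\|_r^2\le4(r-1)n\kappa^2$. □

***Proof of Lemma A.1.*** Fix one sample and one kernel. Drop the indices $a,k$, and write $n$ for the size of that sample.

The terms of $\widehat u$ that involve $\boldsymbol X_\ell$ add up to $(m/n)\widehat g_\ell$. Lemma B.1 with $\kappa=Bm/n$ gives

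$$\|\widehat u-u\|_r\le2Bm\sqrt{r/n}.\tag{B.2}$$

Put $e_\ell:=\widehat g_\ell-g(\boldsymbol X_\ell)$, which is zero if $m=1$. If $m\ge2$, then given $\boldsymbol X_\ell$, the variable $\widehat g_\ell$ is a U-statistic of order $m-1$ in the other $n-1$ observations, with mean $g(\boldsymbol X_\ell)$. Applying (B.2) conditionally gives

$$\|e_\ell\|_r\le C\sqrt{r/n}.\tag{B.3}$$

The remainder $R$ has mean zero, and

$$R-\frac mn e_\ell=\Big(\widehat u-\frac mn\widehat g_\ell\Big)-\Big(1-\frac mn\Big)u-\frac mn\sum_{\ell'\ne\ell}h(\boldsymbol X_{\ell'})$$

does not involve $\boldsymbol X_\ell$. Lemma B.1 with $\kappa=(m/n)\,C\sqrt{r/n}$ gives $\|R\|_r\le Cr/n$. This is the first bound.

For the second, put $\widehat\zeta:=n^{-1}\sum_\ell(\widehat g_\ell-\widehat u)^2\le4B^2$. By (2.1), $|n\widehat\sigma^2-m^2\widehat\zeta|\le C/n$. Factoring each difference of squares $(\widehat g_\ell-\widehat u)^2-h(\boldsymbol X_\ell)^2$ gives

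$$|\widehat\zeta-\zeta|\le\frac{4B}n\sum_{\ell}\big(|e_\ell|+|\widehat u-u|\big)+\Big|\frac1n\sum_\ell h(\boldsymbol X_\ell)^2-\zeta\Big|.$$

The first term has $L^r$ norm at most $C\sqrt{r/n}$ by (B.2) and (B.3). So does the second, by (B.2) for the order-one kernel $h^2$. □

### B.2. Proof of Lemma A.2

***Proof.*** For $z\in\mathbb R^p$, let $w_1,\dots,w_{2p}$ be the numbers $e^{\beta(z_k-t)}$ and $e^{\beta(-z_k-t)}$, $1\le k\le p$. Put $W_1:=\sum_jw_j$ and $W_2:=\sum_jw_j^2$. Then $\|z\|_{\max}\le t$ if and only if $\max_jw_j\le1$. Moreover,

$$\frac{W_2}{W_1}\le\max_jw_j\le W_1.\tag{B.4}$$

Fix a smooth function $\chi:\mathbb R\to[0,1]$ that equals $1$ on $(-\infty,1]$ and $0$ on $[2,\infty)$. Define

$$F_-:=\chi(2W_1),\qquad F_+:=\chi(W_2/W_1).$$

**(a)** By (B.4), $F_+=1$ when $\max_jw_j\le1$, and $F_-=0$ when $\max_jw_j>1$.

**(b)** For a smooth function $\psi$ of one variable, the chain rule gives

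$$\begin{aligned}
|D(\psi\circ f)|&\le|\psi'(f)|\,|Df|,\\
|D^2(\psi\circ f)|&\le|\psi'(f)|\,|D^2f|+|\psi''(f)|\,|Df|^2,\\
|D^3(\psi\circ f)|&\le|\psi'(f)|\,|D^3f|+3|\psi''(f)|\,|Df|\,|D^2f|+|\psi'''(f)|\,|Df|^3.
\end{aligned}$$

Each $w_j$ is an exponential in one coordinate, so $|D^sW_i|\le(2\beta)^sW_i$ for $i=1,2$. Taking $\psi=\log$ gives $|D^s\log W_i|\le6(2\beta)^s$ for $s=1,2,3$.

Next take $\psi=\chi\circ\exp$, whose derivatives are bounded because they vanish outside $[0,\log2]$. Then (b) follows from

$$F_-=\psi(\log 2+\log W_1),\qquad F_+=\psi(\log W_2-\log W_1).$$

**(c)** If $F_+(z)>F_-(z)$, then $F_-(z)<1$ and $F_+(z)>0$. Hence $W_1>1/2$ and $W_2<2W_1$, and so

$$\sum_jw_j\mathbb 1\{w_j\le4\}\ge W_1-\frac{W_2}4>\frac{W_1}2>\frac14.$$

It follows that, for every $z$,

$$F_+-F_-\le4\sum_{j=1}^{2p}w_j\mathbb 1\{w_j\le4\}.\tag{B.5}$$

Now put $z=Z$. Since $\varphi(t+y)\le\varphi(t)e^{-ty}$ for all real $y$,

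$$\mathbb E\big[w_j\mathbb 1\{w_j\le4\}\big]=\int_{-\infty}^{(\log4)/\beta}e^{\beta y}\varphi(t+y)\,dy\le\frac{4\varphi(t)}{\beta-t}\le\frac{8\varphi(t)}\beta.$$

Taking expectations in (B.5) proves (c). □

### B.3. Proof of Lemma A.3

***Proof.*** Take $Z$ independent of the $\xi_\ell$. For $\theta\in[0,\pi/2]$, put $V:=T\sin\theta+Z\cos\theta$ and $H:=\mathbb E\nabla^2F(V)$. Then

$$\frac d{d\theta}\mathbb EF(V)=\cos\theta\sum_{\ell=1}^N\mathbb E\langle\xi_\ell,\nabla F(V)\rangle-\sin\theta\;\mathbb E\langle Z,\nabla F(V)\rangle.$$

Gaussian integration by parts, which is valid also for singular covariance matrices, gives

$$\mathbb E\langle Z,\nabla F(V)\rangle=\cos\theta\,\langle\operatorname{Cov}Z,H\rangle.$$

For the $\ell$-th term, expand $\nabla F$ to first order around $V_\ell:=V-\xi_\ell\sin\theta$, which is independent of $\xi_\ell$. Since $\mathbb E\xi_\ell=0$,

$$\big|\mathbb E\langle\xi_\ell,\nabla F(V)\rangle-\sin\theta\,\langle\operatorname{Cov}\xi_\ell,\mathbb E\nabla^2F(V_\ell)\rangle\big|\le\tfrac12L_3b^3\sin^2\theta.$$

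Replacing $\mathbb E\nabla^2F(V_\ell)$ by $H$ adds at most $L_3b^3\sin^2\theta$ to this error. Summing over $\ell$ and using $\sum_\ell\operatorname{Cov}\xi_\ell=\operatorname{Cov}T$, we obtain

$$\Big|\frac d{d\theta}\mathbb EF(V)\Big|\le L_2\Delta\sin\theta\cos\theta+\tfrac32L_3Nb^3\sin^2\theta\cos\theta.$$

Integrating over $[0,\pi/2]$ proves the lemma. □
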